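\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\sphere}{S^3}
\newcommand{\pair}{(\sphere,V)}
\newcommand{\sym}{\mathrm{MCG}}
\newcommand{\psym}{\mathrm{MCG}_+}
\newcommand{\rel}{\ \mathrm{rel}\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\nbhd}{\mathfrak{N}}
\numberwithin{equation}{section}

\title[Finite generation of symmetry groups]{On finite generation of symmetry groups of knotted handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K30; Secondary 57K10, 57K20, 20F65}

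\begin{document}

\begin{abstract}
The symmetry group of a handlebody $V$ in the $3$-sphere is the mapping class group of the pair $\pair$. Koda, Ozawa and Wang asked whether this group is always finitely generated. We show that it is so precisely in genus at most two. In genus three there are atoroidal knotted handlebodies whose symmetry group is the free product of infinitely many groups of order two. In higher genus, for every $n$, the symmetry group can be of type $\F_{n-1}$ without being of type $\FP_n$. We also give a condition, valid in all genera, under which the group is of type $\F_\infty$, and show that the exterior does not determine whether it is finitely generated.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
All manifolds and maps are piecewise linear. A \emph{handlebody-knot} $\pair$ of genus $g$ is a handlebody $V$ of genus $g$ in the $3$-sphere, and its \emph{symmetry group} is
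\[
\sym\pair:=\pi_0\big(\mathrm{Homeo}\pair\big).
\]
The subgroup of orientation-preserving classes is denoted by $\psym\pair$. We call $\pair$ \emph{trivial} if its exterior $E(V):=\overline{\sphere-V}$ is a handlebody, and \emph{atoroidal} if $E(V)$ contains no incompressible torus. Koda, Ozawa and Wang open their paper \cite{KOW} with the following question, which is recorded as open again in \cite{Wan}.

\begin{question}[{\cite[Question 1.1]{KOW}}]\label{ques:fg}
Is $\sym\pair$ finitely generated?
\end{question}

The results quoted there point to a positive answer. Symmetry groups of knots, and more generally of spatial graphs, are finitely presented; see Koda \cite{Kod}. In genus two, the same holds when $E(V)$ is $\partial$-reducible, by work of Goeritz \cite{Goe}, Scharlemann \cite{Sch}, Akbas \cite{Akb}, Cho \cite{Cho} and Koda \cite{Kod}, together with Tsukui \cite{Tsu}. If a genus two handlebody-knot is non-trivial and atoroidal, then its symmetry group is even finite, by Funayoshi--Koda \cite{FK}. For trivial handlebody-knots, finite generation is predicted by the Powell conjecture. Freedman--Scharlemann \cite{FS} proved the conjecture in genus three, and a recent preprint of Iguchi \cite{Igu} announces it in all genera.

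Here we answer Question \ref{ques:fg} in every genus. Our counterexamples are atoroidal and have $\partial$-irreducible exterior, so they belong to the class whose genus two members have finite symmetry groups.

\subsection{JSJ-decomposition}
Suppose $E(V)$ is $\partial$-irreducible. Its JSJ-decomposition cuts it along annuli and tori into Seifert fibered, $I$-fibered and simple pieces. An $I$-fibered piece meets $\partial V$ in its $\partial I$-subbundle, whose components are called the \emph{lids}. The group $\sym(E(V))$ is finitely presented, and is virtually the fundamental group of a finite aspherical complex, by McCullough \cite{McC}. The symmetry group is the subgroup of those classes that extend over $V$, and the difficulty is that it may have infinite index.

The genus two handlebody-knots of \emph{type $K$} in \cite{KOW} have an $I$-fibered piece over a once-punctured Klein bottle, and their symmetry group is $\Z_2$ or $\Z_2\times\Z_2$ \cite[Section 4]{KOW}. Our genus three examples have an $I$-fibered piece over a twice-punctured Klein bottle.

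\subsection{Main results}
\begin{theorem}[{Theorems \ref{teo:higher}, \ref{teo:three} and Corollary \ref{cor:two}}]\label{intro:teo:main}
If $g\leq 2$, then every handlebody-knot of genus $g$ has a finitely presented symmetry group. For every $g\geq 3$, there is an atoroidal handlebody-knot of genus $g$, with $\partial$-irreducible exterior, whose symmetry group is not finitely generated.
\end{theorem}

In genus three we compute the group exactly. In Section \ref{sec:construction} we build an atoroidal genus three handlebody-knot $V(p,q;J)$ from coprime integers $3\leq p<q$ and a non-trivial $2$-bridge knot $J$.

\begin{theorem}[{Theorem \ref{teo:three}}]\label{intro:teo:three}
For $V=V(p,q;J)$,
\[
\sym\pair=\psym\pair\simeq \cdots*\Z_2*\Z_2*\Z_2*\cdots,
\]
the free product of countably infinitely many groups of order two. Each free factor is generated by the class of an involution of $\pair$.
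\end{theorem}

In particular, one handlebody-knot can admit infinitely many involutions, no two of which are conjugate. By contrast, a knot has only finitely many strong inversions up to conjugacy \cite{Koj}.

Finite generation is the first in a sequence of finiteness properties. A group is \emph{of type $\F_n$} if it has a classifying space with finite $n$-skeleton. Thus $\F_1$ means finitely generated and $\F_2$ means finitely presented. Type $\FP_n$ is the weaker, homological version. Symmetry groups can fail at every stage.

\begin{theorem}[{Theorem \ref{teo:higher}}]\label{intro:teo:higher}
For all $n\geq 1$ and $g\geq 3n+1$, there is an atoroidal handlebody-knot of genus $g$, with $\partial$-irreducible exterior, whose symmetry group is of type $\F_{n-1}$ but not of type $\FP_n$.
\end{theorem}

In each example, an $I$-fibered piece of Euler characteristic $-2$ has a lid that compresses in $V$. The next result shows that a feature of this kind is unavoidable.

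\begin{theorem}[{Theorem \ref{teo:positive}}]\label{intro:teo:positive}
Let $\pair$ have genus at least two and $\partial$-irreducible exterior. If the lids of all $I$-fibered pieces of Euler characteristic at most $-2$ are incompressible in $V$, then $\sym\pair$ is of type $\F_\infty$.
\end{theorem}

It is also asked in \cite[Question 1.3]{KOW} what is lost when $\pair$ is replaced by $E(V)$. Finite generation of the symmetry group is one such thing.

\begin{theorem}[{Theorem \ref{teo:exterior}}]\label{intro:teo:exterior}
For every $g\geq 6$, there are two atoroidal handlebody-knots of genus $g$ with homeomorphic exteriors, such that one symmetry group is of type $\F_\infty$ and the other is not finitely generated.
\end{theorem}

The idea behind the examples is as follows. Attach a tube to an annulus so that it leaves from one side and returns on the other. The two feet of the tube can move in the annulus. For the tube to come back to its position, they must go around the annulus equally often. Such motions form the fundamental group of an infinite cyclic cover of a three-punctured sphere. The simplest of them, in which one foot circles the other, is modeled on the eyeglass twists of \cite{FS}. Several annuli joined in a cycle give the groups of Stallings \cite{Sta} and Bieri \cite{Bie}; these groups arise in a similar way from hyperplane arrangements \cite{CFR}. The genus two case of Theorem \ref{intro:teo:positive} is close to the analysis behind Baroni's algorithm \cite{Bar}.

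Our results say nothing about trivial handlebody-knots, and do not depend on the status of the Powell conjecture. Nor do we characterize the handlebody-knots with a compressible lid whose symmetry group is finitely generated.

\section{Conventions and Preliminaries}\label{sec:prelim}

\subsection{Convention}
Three-manifolds are compact and orientable, $I=[0,1]$, and $\nbhd(X)$ is a regular neighborhood of $X$. We write $t_\gamma$ for the Dehn twist about a curve $\gamma$ in an oriented surface. A homeomorphism of a handlebody that is the identity on the boundary is isotopic to the identity relative to the boundary. Hence restriction is injective, and we regard
\[
\sym\pair<\sym(E(V))
\]
as the subgroup of classes whose restriction to $\partial V$ extends over $V$.

\subsection{Haken manifolds}
Let $M$ be an irreducible $3$-manifold with non-empty boundary. We use the following results.

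\begin{enumerate}[label=\textnormal{(H\arabic*)},leftmargin=*]
\item\label{itm:jsj} (\cite{JS,Joh}; see \cite[Theorem 3.8]{Bon}.) Suppose $M$ is $\partial$-irreducible. Up to isotopy, there is a unique system of essential annuli and tori that cuts $M$ into admissibly Seifert fibered, admissibly $I$-fibered and simple pieces, and that loses this property when any member is removed. Every essential annulus is isotopic to a member of the system or into a fibered piece, and in an $I$-fibered piece it can be made vertical.

\item\label{itm:pair} (\cite{JS,Joh}.) Let $R\subset\partial M$ be an incompressible subsurface. The pair $(M,R)$ has a characteristic submanifold, unique up to isotopy of the pair. It consists of $I$-bundles and Seifert manifolds that meet $\partial M$ inside $R$, in their lids and in unions of fibers respectively. Every essential annulus or essential $I$-bundle of $(M,R)$ can be isotoped into it.

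\item\label{itm:fiber} (\cite[Lemma 3.5]{Wal}, \cite[\S5]{Joh}.) A self-homeomorphism of an $I$-bundle that preserves the union of the lids is isotopic, through such maps, to a fiber-preserving one.

\item\label{itm:twists} (\cite[Corollary 27.6]{Joh}.) Give $M$ a complete and useful boundary pattern; for instance, take the boundary components if $M$ is $\partial$-irreducible. Then the twists along admissible essential annuli and tori generate a finite index subgroup of the group of pattern-preserving mapping classes.

\item\label{itm:myers} (A special case of \cite[Theorem 1.1]{Mye}.) Every non-empty system of disjoint proper arcs in a solid torus is homotopic, relative to its endpoints, to one whose exterior is \emph{excellent}, that is, irreducible, $\partial$-irreducible, atoroidal and without essential annuli.
\end{enumerate}

\subsection{Finiteness properties}
Types $\F_n$ and $\FP_n$ pass to and from subgroups of finite index. If $N$ is a normal subgroup of $G$ of type $\F_\infty$, then $G$ is of type $\F_n$ (resp.\ $\FP_n$) if and only if $G/N$ is; see \cite[\S7.2]{Geo} and \cite[\S2]{Bie}.

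Let $\Free$ be the free group on $u,v$, and define $\psi:\Free\to\Z$ by $\psi(u)=\psi(v)=1$. The \emph{Stallings--Bieri group}
\[
\SB_n:=\{(w_1,\dots,w_n)\in\Free^n\mid \psi(w_1)+\dots+\psi(w_n)=0\}
\]
is of type $\F_{n-1}$ but not of type $\FP_n$ \cite{Sta,Bie,BB}.

\subsection{The four-holed sphere}\label{subsec:sphere}
Let $A=(\mathbb{R}/\Z)\times[-1,1]$, with boundary circles $\partial_\pm A$, and let $\rho$ be the reflection $(\theta,r)\mapsto(-\theta,r)$. Take a small disk $D_a$ centered at $a=(\frac14,0)$, and set $b=\rho(a)$, $D_b=\rho(D_a)$, and
\[
P:=\overline{A-(D_a\cup D_b)}.
\]
Let $\xi\subset P$ be the curve $r=\frac12\sin 2\pi\theta$. It separates $\partial_-A\cup D_a$ from $\partial_+A\cup D_b$, and meets $\rho(\xi)$ twice. Set
\[
u:=t_\xi,\qquad v:=\rho u\rho=t_{\rho(\xi)}^{-1}.
\]
The pure mapping class group of the four-punctured sphere is freely generated by $u,v$; see \cite[Section 4.2.4]{FM}. Therefore
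\[
\mathcal M:=\sym(P\rel\partial P)=\Free\times Z,
\]
where $Z\simeq\Z^4$ is generated by the twists $t_-,t_+,t_a,t_b$ about the four boundary circles.

Filling in $D_a$ (resp.\ $D_b$) turns $P$ into a pair of pants, and gives a homomorphism $\kappa_a$ (resp.\ $\kappa_b$) from $\mathcal M$ to $\Z^3$. The three coordinates are the exponents of the twists about $\partial_-A$, about $\partial_+A$, and about the remaining hole. We have
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
 & u & v & t_- & t_+ & t_a & t_b\\ \hline
\kappa_a & (1,0,0) & (0,-1,0) & (1,0,0) & (0,1,0) & 0 & (0,0,1)\\
\kappa_b & (0,1,0) & (-1,0,0) & (1,0,0) & (0,1,0) & (0,0,1) & 0
\end{array}
\end{equation}
With indices taken modulo $n$, consider the subgroup
\[
\Lambda_n:=\{(\phi_1,\dots,\phi_n)\in\mathcal M^n\mid \kappa_a(\phi_i)=\kappa_b(\phi_{i+1})\text{ for all }i\}.
\]

\begin{lemma}\label{lm:algebra}
The image of $\Lambda_n$ in $\mathcal M^n/Z^n=\Free^n$ is $\SB_n$. Moreover,
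\[
\Lambda_1=\ker\psi\times\langle t_-,t_+,t_at_b\rangle .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:table}, $\kappa_a(w)-\kappa_b(w)=\psi(w)\,(1,-1,0)$ for $w\in\Free$, while $\kappa_a,\kappa_b$ have the same first two coordinates on $Z$. Write $\phi_i=w_iz_i$ with $w_i\in\Free$ and $z_i\in Z$. Adding up the first coordinates of the $n$ defining equations gives $\sum\psi(w_i)=0$.

Conversely, suppose $\sum\psi(w_i)=0$. Identify $\langle t_-,t_+\rangle$ with $\Z^2\times 0$ by $\kappa_a=\kappa_b$. The vectors $\kappa_a(w_i)-\kappa_b(w_{i+1})$ lie in $\Z^2\times 0$ and add up to zero, so they have the form $z_{i+1}-z_i$ for suitable $z_i\in\langle t_-,t_+\rangle$. Then $(w_iz_i)_i\in\Lambda_n$. The description of $\Lambda_1$ is read off from \eqref{eq:table}.
\end{proof}

\section{The handlebody-knots and their exteriors}\label{sec:construction}

\subsection{A tangle exterior}\label{subsec:tangle}
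Let $J$ be a non-trivial $2$-bridge knot. A bridge sphere splits $(\sphere,J)$ into two rational tangles. Identify the ball of the first with $D^2\times I$, in such a way that $\partial D^2\times\{\frac12\}$ bounds the disk separating the strings of the second. Since $J$ is connected, each string of the first tangle runs from $D^2\times\{0\}$ to $D^2\times\{1\}$.

Each string is unknotted. So we may identify the exterior of one string with $A\times I$, where $\partial_+A\times I=\partial D^2\times I$. The other string becomes an arc $\alpha\subset A\times I$, which we may assume runs from $(b,0)$ to $(a,1)$. We take $\nbhd(\alpha)$ to end in $D_b\times\{0\}$ and $D_a\times\{1\}$. The tangle exterior
\[
S:=\overline{(A\times I)-\nbhd(\alpha)}
\]
is a genus two handlebody. Its boundary consists of two pairs of pants, in $A\times\{0\}$ and $A\times\{1\}$, and three annuli. Let $c_\pm$ be the cores of the annuli $\partial_\pm A\times I$, and $c_0$ the core of the annulus around $\alpha$. Attaching a $2$-handle to $S$ along $c_+$ yields $E(J)$.

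\begin{lemma}\label{lm:tangle}\hfill
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:multitwist} If $t_{c_-}^{k_-}t_{c_+}^{k_+}t_{c_0}^{k_0}$ extends over $S$, then $k_-=k_+=k_0=0$.
\item\label{itm:busting} Every essential disk in $S$ meets $c_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{itm:multitwist}: The meridians $c_-,c_0$ of the two strings form a basis of $H_1(S)$, and with suitable orientations $c_+=c_-+c_0$ in $H_1(S)$. A map that extends preserves the kernel $K$ of $H_1(\partial S)\to H_1(S)$. Hence
\[
k_-\langle m,c_-\rangle c_-+k_+\langle m,c_+\rangle c_++k_0\langle m,c_0\rangle c_0=0\quad\text{in }H_1(S)
\]
for every $m\in K$. The intersection pairing identifies $K$ with the dual of $H_1(S)$. Taking for $m$ the two members of the dual basis gives $k_-c_-+k_+c_+=0=k_+c_++k_0c_0$, and hence the assertion.

\ref{itm:busting}: Otherwise $c_+$ would be conjugate to a power of a primitive element of $\pi_1(S)$. Then $\pi_1(E(J))$ would be the free product of $\Z$ and a cyclic group. Its abelianization is $\Z$, so it would be $\Z$, and $J$ would be trivial.
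\end{proof}

\subsection{The construction}
Let $p,q$ be coprime positive integers. The exterior of the Hopf link is fibered by annuli whose cores are $(p,q)$-torus knots. Thus
\[
\sphere=U_-\cup (A\times S^1)\cup U_+,
\]
where $U_\pm$ is a solid torus bounded by $\partial_\pm A\times S^1$, the circle $\partial_-A\times\{\mathrm{pt}\}$ winds $p$ times along $U_-$, and $\partial_+A\times\{\mathrm{pt}\}$ winds $q$ times along $U_+$. Divide $S^1$ into $2n$ intervals. This divides $A\times S^1$ into $2n$ copies of $A\times I$, which we call, in cyclic order,
\[
L_1,\ M_1,\ L_2,\ M_2,\ \dots,\ L_n,\ M_n .
\]
The top of each copy is the bottom of the next. Let $B_i\subset L_i$ be the copy of $P\times I$, and let $S_i\subset M_i$ be the copy of $S$.

What remains of $A\times S^1$ is a union of $n$ solid cylinders. The $i$-th cylinder is
\[
C_i:=(D_b\times I\subset L_i)\ \cup\ (\nbhd(\alpha)\subset M_i)\ \cup\ (D_a\times I\subset L_{i+1}).
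\]
We identify it with $D^2\times[0,3]$, one unit interval for each part. Its two end disks lie on the top of $S_{i-1}$ and on the bottom of $S_{i+1}$. Let $h_i\subset C_i$ be the concentric cylinder of half the radius, and let $U_i$ be the solid torus $\overline{C_i-h_i}$. Then $h_i$ is a $1$-handle joining $S_{i-1}$ to $S_{i+1}$. The manifold
\[
V_0:=\bigcup_{i}(S_i\cup h_i)\qquad\text{has exterior}\qquad U_-\cup U_+\cup\bigcup_i(B_i\cup U_i).
\]
The solid torus $U_i$ meets $B_i$ and $B_{i+1}$ in two longitudinal annuli. The rest of $\partial U_i$ lies in $\partial V_0$. It consists of the \emph{outer annulus} $\partial D^2\times[1,2]$, with core $c_0\subset\partial S_i$, and the \emph{inner annulus}, whose core is a meridian of $h_i$.

To \emph{drill} one of the solid tori $U_\pm,U_i$ means to choose in it a non-empty system of arcs with endpoints on $\partial V_0$ and excellent exterior, and to add a neighborhood of the arcs to $V_0$. In $U_i$ we require each arc to run from the outer annulus to $h_i$. By \ref{itm:myers}, this can be done with any positive number of arcs. We consider three kinds of handlebody-knots $\pair$.
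\begin{enumerate}[label=\textnormal{(\Roman*)},leftmargin=*]
\item\label{kind:one} Let $n=1$ and $3\leq p<q$, and drill nothing. We write $V=V(p,q;J)$.
\item\label{kind:two} Let $n\geq 1$ and $3\leq p<q$, and drill $U_1,\dots,U_n$.
\item\label{kind:three} Let $n=1$ and $p=q=1$, and drill $U_1$, $U_-$ and $U_+$.
\end{enumerate}
In each case $V$ is obtained from the handlebodies $S_i$ by attaching $1$-handles. It is connected, because the arcs in $U_i$ join $S_i$ to $h_i$, which meets $S_{i+1}$. Hence $V$ is a handlebody, and if $k$ arcs are drilled in total, its genus is $2n+k+1$. So \ref{kind:one} has genus three, \ref{kind:two} realizes every genus $g\geq 3n+1$, and \ref{kind:three} realizes every genus $g\geq 6$.

\subsection{The exterior}
In case \ref{kind:one}, the $I$-bundle structure of $B_1$ extends over $U_1$, with fibers running from the inner annulus to the outer annulus. Each of these annuli joins the top of $B_1$ to its bottom. Hence $Y:=B_1\cup U_1$ is a twisted $I$-bundle over a twice-punctured Klein bottle. In cases \ref{kind:two} and \ref{kind:three}, set $Y:=B_1\cup\dots\cup B_n$.

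\begin{lemma}\label{lm:jsj}
The exterior $E(V)$ is $\partial$-irreducible and atoroidal, and its JSJ-decomposition is given by the frontier $\mathcal A$ of $Y$.
\end{lemma}
\begin{proof}
The exterior is irreducible because $V$ is connected. The annuli $\mathcal A$ cut it into pieces of three sorts: $I$-bundles of Euler characteristic $-2$, solid tori along which each annulus winds at least three times, and excellent manifolds with boundary of genus at least two. The annuli are incompressible in each piece, and no piece has an essential disk that crosses $\mathcal A$ at most once. It follows that the annuli are essential. An outermost disk argument then shows that $\partial V$ is incompressible in $E(V)$.

Every annulus of $\mathcal A$ has $Y$ on one side. An incompressible annulus in $Y$ with boundary in $\mathcal A$ is parallel into $\mathcal A$. So an incompressible torus could be isotoped off $\mathcal A$, and no piece contains one.

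The pieces of the first two sorts are admissibly fibered. The excellent pieces are simple: such a piece meets $\mathcal A$ in one annulus, or in two annuli that are not parallel in its boundary, by the choice of the arcs.

It remains to check minimality. Removing an annulus of $\mathcal A$ merges a component of $Y$ with a piece $X$ of another sort. The result is not simple, and it is not Seifert fibered because its Euler characteristic is negative. If it were $I$-fibered, the removed annulus could be made vertical, and $X$ would be $I$-fibered. This is impossible, as $X$ is either $\partial$-irreducible or a solid torus whose meridian crosses $\mathcal A$ at least three times. The lemma follows from \ref{itm:jsj}.
\end{proof}

In case \ref{kind:one}, the JSJ-decomposition does not single out $B_1$ inside $Y$. The handlebody does, and this is where we need $J$ to be non-trivial. Let $\mu$ be the boundary of a cocore $D_\mu$ of $h_1$.

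\begin{lemma}[Unique meridian]\label{lm:meridian}
In case \ref{kind:one}, $\mu$ is, up to isotopy, the only non-separating curve in the lid of $Y$ that bounds a disk in $V$.
\end{lemma}
\begin{proof}
Cutting $V$ along $D_\mu$ gives $S$, with two scars $D',D''$. The lid becomes the complement $T$ of a neighborhood of $c_-\cup c_+$ in $\partial S$. This surface contains the scars, and is incompressible in $S$ by Lemma \ref{lm:tangle}\ref{itm:busting}.

Let $D\subset V$ be a compressing disk for the lid that meets $D_\mu$ minimally, and suppose $D\cap D_\mu\neq\emptyset$. An outermost subdisk of $D$ is bounded by an arc $\omega\subset\partial D$ and a chord of one scar, say $D'$. This loop bounds a disk in $T$, and by minimality that disk contains $D''$. An arc of $\partial D$ starting on $\partial D''$ cannot cross $\omega$, and by minimality it cannot return to $\partial D''$. So it ends on $\partial D'$. Counting also the two ends of $\omega$, we see that $\partial D$ meets $\partial D'$ in more points than $\partial D''$. This is absurd, since both are copies of $\mu$.

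Thus $D$ misses $D_\mu$, and $\partial D$ bounds a disk in $T$ containing one or both scars. In the first case $\partial D$ is isotopic to $\mu$, and in the second it is separating.
\end{proof}

\section{Symmetry classification}\label{sec:classification}
For $\phi=(\phi_1,\dots,\phi_n)\in\mathcal M^n$, let $\Theta(\phi)$ be the homeomorphism of $E(V)$ that equals $\phi_i\times\mathrm{id}$ on $B_i=P\times I$ and is the identity elsewhere. This defines a homomorphism
\[
\Theta:\mathcal M^n\longrightarrow\sym(E(V)).
\]
The tops and bottoms of the $B_i$ are disjoint essential subsurfaces of $\partial V$, and an element of $\mathcal M-Z$ moves the isotopy class of some curve in $P$. Hence
\begin{equation}\label{eq:kernel}
\ker\Theta<Z^n.
\end{equation}

\begin{lemma}[Extension]\label{lm:extension}
The class $\Theta(\phi)$ lies in $\sym\pair$ if and only if $\phi\in\Lambda_n$.
\end{lemma}
\begin{proof}
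The restriction of $\Theta(\phi)$ to $\partial V$ is the identity on the part of $\partial V$ lying in the $1$-handles. Extending by the identity over the attaching disks, we obtain a homeomorphism $f_i$ of $\partial S_i$ for each $i$. An extension over $V$ can be isotoped relative to $\partial V$ so as to fix the attaching disks. So an extension exists if and only if each $f_i$ extends over $S_i$.

On the bottom pair of pants of $S_i$, the map $f_i$ is $\phi_i$ with $D_a$ filled in. On the top pair of pants, it is $\phi_{i+1}$ with $D_b$ filled in. On the three annuli it is the identity. The boundary orientation of $S_i$ agrees with that of $A$ on exactly one of the two pairs of pants. Therefore $f_i$ is isotopic to $t_{c_-}^{k_-}t_{c_+}^{k_+}t_{c_0}^{k_0}$, where
\begin{equation}\label{eq:exponents}
(k_-,k_+,k_0)=\pm\big(\kappa_a(\phi_i)-\kappa_b(\phi_{i+1})\big).
\end{equation}
Now apply Lemma \ref{lm:tangle}\ref{itm:multitwist}.
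\end{proof}

\begin{lemma}\label{lm:finite_index}
In cases \ref{kind:two} and \ref{kind:three}, the image of $\Theta$ has finite index in $\sym(E(V))$.
\end{lemma}
\begin{proof}
By \ref{itm:twists} and Lemma \ref{lm:jsj}, it suffices to show that the image contains the twist along every essential annulus. By \ref{itm:jsj}, such an annulus is isotopic to a vertical annulus in some $B_i$, or lies in an undrilled $U_\pm$. The first case is clear. In the second case, the annulus is parallel in $U_\pm$ to an annulus $A'\subset\partial U_\pm$. Rotate the region between the two through a full turn, in the direction of the core of $A'$. This shows that the twist is isotopic to a product of twists along the annuli of $\mathcal A$ contained in $A'$, and those lie in the image of $\Theta$.
\end{proof}

\begin{theorem}[Higher genus]\label{teo:higher}
In cases \ref{kind:two} and \ref{kind:three}, $\sym\pair$ has a finite index subgroup that is a central extension of $\SB_n$ by a finitely generated abelian group. In particular, $\sym\pair$ is of type $\F_{n-1}$ but not of type $\FP_n$.
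\end{theorem}
\begin{proof}
By Lemmas \ref{lm:extension} and \ref{lm:finite_index}, $\Theta(\Lambda_n)$ has finite index in $\sym\pair$. Its subgroup $\Theta(\Lambda_n\cap Z^n)$ is central and finitely generated. By \eqref{eq:kernel}, the quotient is $\Lambda_n/(\Lambda_n\cap Z^n)$, which is $\SB_n$ by Lemma \ref{lm:algebra}.
\end{proof}

We now turn to genus three. Here $n=1$, and we drop the index from $B_1$, $C_1$, $L_1$, $S_1$ and $h_1$.

\begin{lemma}[Involutions]\label{lm:involutions}
In case \ref{kind:one}, there are orientation-preserving involutions $\sigma_k$ of $\pair$, $k\in\Z$, such that $\sigma_0(z,t)=(\rho(z),1-t)$ on $B=P\times I$, and $\sigma_k=\Theta(u)^k\sigma_0\Theta(u)^{-k}$ on $E(V)$.
\end{lemma}
\begin{proof}
Consider
\[
H:=\overline{\sphere-S}=U_-\cup L\cup C\cup U_+=E(V)\cup h .
\]
Define $\sigma_0$ on $L=A\times I$ by the given formula. It exchanges $D_a\times I$ and $D_b\times I$, and extends over $C=D^2\times[0,3]$ as $(z,t)\mapsto(\bar z,3-t)$ in suitable coordinates. On each annulus $\partial_\pm A\times I$ it reverses both factors, so it extends over $U_\pm$ as the standard involution of a solid torus that reverses meridian and longitude. This gives an involution $\sigma_0$ of $H$ preserving $h$. Extend $\Theta(u)$ by the identity over $h$, and define $\sigma_k$ on $H$ by conjugation.

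On the genus two surface $\partial H=\partial S$, the map $\sigma_0$ exchanges the two pairs of pants and has two fixed points in each of the three annuli. Hence it is a hyperelliptic involution, and so is its conjugate $\sigma_k$. A hyperelliptic involution of the boundary of a genus two handlebody always extends to an involution of the handlebody. Extending over $S$ finishes the proof.
\end{proof}

\begin{theorem}[Genus three]\label{teo:three}
For $V=V(p,q;J)$, we have $\sym\pair=\psym\pair$, and this group is the free product of its subgroups $\langle\sigma_k\rangle\simeq\Z_2$, $k\in\Z$.
\end{theorem}
\begin{proof}
Let $f$ be a homeomorphism of $\pair$. By Lemma \ref{lm:jsj} and \ref{itm:fiber}, we may assume that $f$ preserves $Y$ and its fibration. Since $p\neq q$, it preserves each of $U_-,U_+$. The core of $Y\cap U_+$ is a non-trivial torus knot, which is chiral, so $f$ preserves the orientation of $\sphere$.

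The curve $\mu$ projects to a simple closed curve in the base of $Y$, and $U_1$ is the preimage of an annular neighborhood of that curve. By Lemma \ref{lm:meridian}, we may further assume that $f$ preserves $U_1$, and hence $B$. So $f$ either preserves or exchanges the top and bottom of $B$. These are, up to collars, the two components of $\partial V$ cut along $\mu,c_0,c_-,c_+$, so the alternative depends only on the class of $f$. Let $G_0$ be the subgroup of classes that preserve them. As $\sigma_0$ exchanges them,
\[
\sym\pair=G_0\rtimes\langle\sigma_0\rangle .
\]

Suppose $[f]\in G_0$. Then $f|_B=\phi\times\mathrm{id}$ for an orientation-preserving homeomorphism $\phi$ of $P$. It preserves $\partial_\pm A$. It also preserves $\partial D_a$, because $\partial D_a\times\{1\}$ is the only boundary circle of the top of $B$ that is parallel to $\mu$ in $\partial V$. Hence we may assume that $\phi$ is the identity on $\partial P$.

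On the boundary of each of the solid tori $U_-,U_+,U_1$, the map $f$ is now a product of Dehn twists in the annuli lying in $\partial V$. The total twisting is zero, since $f$ preserves the meridian of the solid torus. For $U_\pm$ there is only one such annulus, so $f$ can be isotoped to the identity on $U_\pm$. For $U_1$ there are two, and $f|_{U_1}$ is isotopic to a power of the twist along $\partial D_a\times I$; we absorb this into $\phi$. Thus $[f]$ lies in the image of $\Theta$, and Lemma \ref{lm:extension} gives $G_0=\Theta(\Lambda_1)$.

The classes $\Theta(t_-)$, $\Theta(t_+)$ and $\Theta(t_at_b)$ are trivial. Indeed, they are undone by rotating $U_-$, $U_+$ and $U_1$, respectively, through a full turn in the direction of the annuli they share with $B$. By Lemma \ref{lm:algebra} and \eqref{eq:kernel}, $\Theta$ therefore restricts to an isomorphism $\ker\psi\to G_0$.

Since $\sigma_0\Theta(w)\sigma_0=\Theta(\rho w\rho)$, we obtain
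\[
\sym\pair\simeq\ker\psi\rtimes\langle\rho\rangle\ <\ \Free\rtimes\langle\rho\rangle=\langle u\rangle*\langle\rho\rangle ,
\]
where the last equality holds because $v=\rho u\rho$. This subgroup is the kernel of the projection $\langle u\rangle*\langle\rho\rangle\to\langle u\rangle$. It is the free product of the groups $\langle u^k\rho u^{-k}\rangle$, $k\in\Z$, and $u^k\rho u^{-k}$ corresponds to $\sigma_k$.
\end{proof}

\section{A finiteness criterion}\label{sec:positive}

\begin{lemma}\label{lm:bundle}
Let $M$ be an irreducible $3$-manifold, and let $R\subset\partial M$ be an incompressible subsurface whose components have negative Euler characteristic. Suppose that for each component $Q$ of $R$ there is a homeomorphism of $M$ that is the identity on $\partial M-R$ and restricts to a pseudo-Anosov class on $Q$. Then $R$ is the union of the lids of an $I$-bundle in $M$, possibly disconnected, which every homeomorphism of $(M,R)$ preserves up to isotopy.
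\end{lemma}
\begin{proof}
Triangulate $\overline{\partial M-R}$ and subdivide barycentrically twice. The dual $2$-cells, together with the components of $R$, form a complete boundary pattern. A curve passing through at most three members of the pattern is trivial in the pattern, or can be pushed into $R$ across an edge or a vertex. As $R$ is incompressible, the pattern is useful. An admissible essential annulus has its boundary in $R$, because the other members are disks.

Let $Q$ be a component of $R$, and $f$ the given homeomorphism. By \ref{itm:twists}, a power of $f$ is a product of twists along essential annuli and tori. Since $f|_Q$ is pseudo-Anosov, one of these annuli has a non-peripheral boundary curve in $Q$. Hence the characteristic submanifold of $(M,R)$ meets $Q$ in a subsurface containing a non-peripheral curve. The boundary of this subsurface is invariant under $f$ up to isotopy, so it is peripheral. Thus we may assume the characteristic submanifold contains $Q$. As $\chi(Q)<0$, the component containing $Q$ is an $I$-bundle. The last assertion is the uniqueness in \ref{itm:pair}.
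\end{proof}

\begin{theorem}\label{teo:positive}
Let $\pair$ have genus at least two and $\partial$-irreducible exterior. Suppose the lids of every $I$-fibered piece of $E(V)$ of Euler characteristic at most $-2$ are incompressible in $V$. Then $\sym\pair$ is of type $\F_\infty$.
\end{theorem}
\begin{proof}
Set $E=E(V)$ and $\Sigma=\partial V$. The kernel of $\psym\pair\to\sym(\Sigma)$ is $\sym(E\rel\Sigma)$, which has a finite classifying space by Hatcher--McCullough \cite{HM}. It thus suffices to prove that the image is of type $\F_\infty$. We may replace the image by its finite index subgroup $\Gamma$ acting trivially on $H_1(\Sigma;\Z_3)$.

By Ivanov \cite{Iva}, $\Sigma$ can be cut along a $\Gamma$-invariant system of curves into $\Gamma$-invariant pieces $Q$, such that the group $\Gamma_Q$ induced on each $Q$ is trivial, or is generated by one pseudo-Anosov class, or contains two independent pseudo-Anosov classes. In the last case we call $Q$ \emph{large}. Let $R$ be the union of the large pieces, and $\Gamma_R$ the image of $\Gamma$ in $\sym(R)$. The kernel of $\Gamma\to\Gamma_R$ is a finitely generated abelian group, so it suffices to show that $\Gamma_R$ is of type $\F_\infty$.

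\smallskip\noindent
\textbf{Step 1: $R$ bounds an $I$-bundle in $E$.}
The commutator subgroup of $\Gamma$ consists of classes supported in $R$. On a large piece $Q$ it induces an infinite normal subgroup of $\Gamma_Q$, which contains a pseudo-Anosov class \cite{Iva}. These classes extend over both $E$ and $V$. By Lemma \ref{lm:bundle}, $R$ is the union of the lids of an $I$-bundle $Y_E\subset E$.

\smallskip\noindent
\textbf{Step 2: $R$ bounds an $I$-bundle in $V$.}
By Lemma \ref{lm:bundle}, it suffices to show that each large piece $Q$ is incompressible in $V$. The component of $Y_E$ containing $Q$ can be isotoped into an $I$-fibered piece of $E$. By hypothesis, we need only consider the case where its Euler characteristic is $-1$. If it is twisted, then $\Gamma_Q$ consists of lifts of mapping classes of a once-punctured M\"obius band or Klein bottle. These form a virtually cyclic group, so $Q$ is not large. A pair of pants is not large either. So $Q$ is a once-punctured torus.

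Suppose $Q$ compresses in $V$. If $\partial Q$ bounds a disk in $V$, that disk cuts off a solid torus. So in any case, some non-separating curve in $Q$ bounds a disk in $V$. The kernel of $H_1(Q)\to H_1(V)$ is then non-zero, and has rank one because it is isotropic. Hence $\Gamma_Q$ fixes a curve, a contradiction. Let $Y_V\subset V$ be the resulting $I$-bundle.

\smallskip\noindent
\textbf{Step 3: The group $\Gamma_R$.}
Let $W$ be a component of $Y_E\cup Y_V$, and choose a component $Q\subset W$ of $R$. Either $W$ is a surface bundle over the circle in which the components of $R\cap W$ are fibers, or $Q$ splits $W$ into two twisted $I$-bundles and $W$ is doubly covered by a bundle with fiber $Q$. By Lemma \ref{lm:bundle} and \ref{itm:fiber}, $\Gamma_R$ commutes with the involutions of $R$ defined by $Y_E$ and $Y_V$. So in both cases the monodromy $f_W$ commutes with $\Gamma_Q$. Since $Q$ is large, $f_W$ has finite order. Therefore $W$ is Seifert fibered, with $Q$ a horizontal surface.

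In the second case $Q$ separates $W$, so the base of the Seifert fibration is non-orientable and $W$ contains a Klein bottle. This is impossible in $\sphere$. Hence $W$ is the mapping torus of a periodic homeomorphism $f_W$ of $Q$. The action of $\Gamma_R$ on $R\cap W$ is determined by its action on $Q$, so $\Gamma_R$ embeds in the product, over all $W$, of the centralizers $C(f_W)<\psym(Q)$.

Conversely, take a homeomorphism of $Q$ that commutes with $f_W$ and is the identity on $\partial Q$. Applying it to every fiber of $W$, and the identity outside $W$, gives a homeomorphism of $\pair$. By Birman--Hilden \cite{BH}, $C(f_W)/\langle f_W\rangle$ is a finite index subgroup of the mapping class group of $Q/\langle f_W\rangle$ with the branch points marked. It follows that these homeomorphisms represent a finite index subgroup of $C(f_W)$, and, by Harer \cite{Har}, that $C(f_W)$ is of type $\F_\infty$. Thus $\Gamma_R$ has finite index in $\prod_W C(f_W)$, and is of type $\F_\infty$.
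\end{proof}

\begin{corollary}\label{cor:two}
Every handlebody-knot of genus at most two has a finitely presented symmetry group.
\end{corollary}
\begin{proof}
By the results recalled in Section \ref{sec:intro}, we may assume that the genus is two and that $E(V)$ is $\partial$-irreducible. The lids of an $I$-fibered piece $Y$ form an essential subsurface of $\partial V$ of Euler characteristic $2\chi(Y)$. So $\chi(Y)\geq -1$, and Theorem \ref{teo:positive} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:teo:main}]
Corollary \ref{cor:two} covers $g\leq 2$, and Theorem \ref{teo:three} covers $g=3$. For $g\geq 4$, apply Theorem \ref{teo:higher} to case \ref{kind:two} with $n=1$. The exteriors are atoroidal and $\partial$-irreducible by Lemma \ref{lm:jsj}.
\end{proof}

\section{Complement problem}\label{sec:complement}

\begin{theorem}\label{teo:exterior}
Let $\pair$ be of kind \ref{kind:three}, so that $\sym\pair$ is not finitely generated. There is a handlebody-knot $(\sphere,V^*)$ with $E(V^*)$ homeomorphic to $E(V)$ and $\sym(\sphere,V^*)$ of type $\F_\infty$.
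\end{theorem}
\begin{proof}
Since $p=q=1$, the union $H_0:=U_-\cup L_1\cup U_+$ is a solid torus, and $c_-,c_+$ are parallel longitudes of it. The manifold $H:=\overline{\sphere-S_1}$ is $H_0$ with the $1$-handle $\nbhd(\alpha)$ attached. The exterior $E(V)$ is obtained from $H$ by removing the $1$-handles of $V$.

Re-embed $H_0$ as an unknotted solid torus so that $c_\pm$ bound meridian disks of the complementary solid torus. Embed the $1$-handle along a boundary-parallel arc that misses the disk bounded by $c_-$. The complement $S^*$ of this new copy of $H$ is a genus two handlebody. Adding to $S^*$ the same $1$-handles as before gives a handlebody $V^*$ whose exterior is a copy of $E(V)$.

In $S^*$, the curve $c_-$ bounds a disk. Capping off one of the two pairs of pants with this disk shows that $c_+$ and $c_0$ cobound an annulus. Twisting along the disk and the annulus, we see that $t_{c_-}$ and $t_{c_+}t_{c_0}^{\epsilon}$ extend over $S^*$, for some sign $\epsilon$.

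Let $w\in\Free$. By \eqref{eq:table}, multiplying $w$ by a power of $t_a$ changes $k_0$ in \eqref{eq:exponents} arbitrarily and leaves $k_\pm$ unchanged. So we can arrange $k_0=\epsilon k_+$. As in the proof of Lemma \ref{lm:extension}, the corresponding class $\Theta(wt_a^m)$ then extends over $V^*$. Thus $\Theta^{-1}(\sym(\sphere,V^*))$ maps onto $\Free$. By Lemma \ref{lm:finite_index} and \eqref{eq:kernel}, $\sym(\sphere,V^*)$ has a finite index subgroup that is a central extension of $\Free$ by a finitely generated abelian group. Hence it is of type $\F_\infty$.
\end{proof}

In genus three, our examples themselves form families with a common exterior.

\begin{corollary}\label{cor:family}
For fixed $p,q$, the handlebody-knots $V(p,q;J)$ have homeomorphic exteriors, and they fall into infinitely many equivalence classes.
\end{corollary}
\begin{proof}
The manifold $Y\cup U_-\cup U_+$ does not depend on the arc $\alpha$ up to homeomorphism. By Lemmas \ref{lm:jsj} and \ref{lm:meridian}, an equivalence from $V(p,q;J)$ to $V(p,q;J')$ matches the curves $c_+$ and the curves $\mu$. Cutting along $D_\mu$ and attaching a $2$-handle along $c_+$, we find that $E(J)$ and $E(J')$ are homeomorphic. There are infinitely many $2$-bridge knot exteriors, so the assertion follows.
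\end{proof}

\end{document}
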